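\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Im}{{\rm Im}\,}
\renewcommand{\Re}{{\rm Re}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title[Transfer Matrices and Quantum Dynamics: A Short Proof]{Power-Law Bounds on Transfer Matrices and Quantum Dynamics in One Dimension: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Damanik, S\"ut\H{o}, and Tcheremchantsev that turns power-law upper bounds on transfer matrices into lower bounds on wavepacket spreading. The perturbation expansion for transfer matrices at complex energies is replaced by the triangle inequality in a norm adapted to a real energy. The argument bounds the probability of lying beyond $\theta N(T)$ for every $\theta<1$, where $N(T)$ is the length scale of the theorem. An example shows that the bound can fail for $\theta=1$.
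\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a real potential, not necessarily bounded, and let
\begin{equation}\label{oper}
H\psi(n)=\psi(n-1)+\psi(n+1)+V(n)\psi(n)
\end{equation}
act in $\ell^2(\Z)$, or in $\ell^2(\N)$ with the convention $\psi(0)=0$. The question studied here is how far a particle that starts at the site $1$ has traveled by time $T$. Its time-averaged distribution and the corresponding moments are
$$
a(n,T)=\frac1T\int_0^\infty e^{-2t/T}|\langle\delta_n,e^{-itH}\delta_1\rangle|^2\,dt,
\qquad
\langle|X|^p_{\delta_1}\rangle(T)=\sum_n|n|^pa(n,T),
$$
and for $p>0$ their growth is measured by
$$
\beta^-_{\delta_1}(p)=\liminf_{T\to\infty}\frac{\log\langle|X|^p_{\delta_1}\rangle(T)}{\log T}.
$$

One way to bound this exponent from below, due to Guarneri \cite{g}, Combes \cite{c}, and Last \cite{l}, uses continuity of the spectral measure. It gives no information for pure point measures. A second way was introduced by Damanik and Tcheremchantsev \cite{dt}, and needs only a power-law bound on transfer matrices, possibly at a single energy. Damanik, S\"ut\H{o}, and Tcheremchantsev \cite[Theorem~1]{dst} strengthened that criterion by taking into account the spectral weight of the good energies. Their theorem is the subject of this note. Related bounds under different hypotheses can be found in \cite{dt2,gkt,oc}.

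The proof in \cite{dt,dst} expresses $a(n,T)$ through the resolvent at $E+i/T$. Since the hypothesis concerns real energies, the main step is to move it off the real axis. This is done in \cite[Lemma~2.1]{dt}, following Simon \cite[Theorem~2J]{s}: one writes a Duhamel identity for the transfer matrices at the complex energy, iterates it, and sums the resulting expansion. The matrices are then inverted, on each half-line, to bound the resolvent from below. The same perturbation estimate is invoked in later versions of the method \cite{dls,ge,lwz}.

Here we form no transfer matrix at a complex energy, and we use neither an expansion nor Gronwall's lemma. At each site $n$ we take the solution at the good \emph{real} energy that agrees with the resolvent at $n$ and $n+1$, and record its maximal size $r(n)$ in the box. By the triangle inequality, $r$ changes by a factor $1+O(1/N)$ from one site to the next, in either direction. Hence it changes by a bounded factor over $N$ sites. This recovers the estimate that \cite{dt} takes from \cite{s}, directly in the form in which it is needed. All the bounds involving the spectral measure, including the one for eigenvalues, then come from the single inequality \eqref{J}. The only outside results used are the spectral theorem and Plancherel's theorem.

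Passing to a norm defined by a supremum over the unperturbed evolution is a classical device. It is familiar from Lyapunov norms in dynamics and from the bounded perturbation theorem for semigroups \cite[Section~3.1]{p}. The number $r(n)$ is also a relative of the Pr\"ufer radius of Kiselev, Remling, and Simon \cite{krs}. The use of Plancherel's theorem and of the equation at the site $1$ follows \cite{dt}. The Borel transform enters as in \cite{dst}, and the Poisson kernel estimate is that of \cite{kkl}.

One point in the statement needs correction. In the arXiv version of \cite{dst}, the outside probability is printed as a sum over $|n|\ge N(T)$, while the proof given there, like that in \cite{dt}, treats $|n|\ge N(T)/2$. We prove the bound for $|n|\ge\theta N(T)$ with any $\theta<1$, and we show that with $\theta=1$ it is false in general. The assertions about moments and exponents are unaffected.

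Section~\ref{two} contains the theorem and its complete proof. Section~\ref{three}, which is not used in that proof, contains the counterexample for $\theta=1$.

\section{The Quantum Dynamical Lower Bound Via an Adapted Norm}\label{two}

This section states and proves the theorem of \cite{dst}. For a sequence $\phi$, write $\Phi(n)=(\phi(n+1),\phi(n))^T$. The transfer matrices $T(n,m;E)$ at a real energy $E$ carry $\Phi(m)$ to $\Phi(n)$ whenever $\phi$ solves
\begin{equation}\label{eve}
\phi(n+1)+\phi(n-1)+V(n)\phi(n)=E\phi(n).
\end{equation}
Thus $T(k,n;E)T(n,m;E)=T(k,m;E)$, and $T(n,n-1;E)=T(V(n);E)$ with
$$
T(x;E)=\begin{pmatrix}E-x&-1\\1&0\end{pmatrix}.
$$
Let $\mu$ be the spectral measure of $\delta_1$, let $F(z)=\int(x-z)^{-1}d\mu(x)$, and let $|B|$ denote Lebesgue measure.

\begin{theorem}\label{main}
{\rm (a)} Let $K,C,\alpha>0$. Assume that for each large $N$ there is a nonempty Borel set $A(N)\subset[-K,K]$ with
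\begin{equation}\label{cond}
\|T(n,m;E)\|\le CN^\alpha\quad\text{for } E\in A(N) \text{ and } |n|,|m|\le N
\end{equation}
{\rm (}for $1\le n,m\le N$ in the case of $\ell^2(\N)${\rm )}. Put $N=N(T)=T^{1/(1+\alpha)}$ and $B_j=B_j(T)=A(N)+[-j/T,j/T]$ for $j=1,2$. Fix $\theta\in(0,1)$ and $p>0$. Then there is $c>0$ such that for all large $T$,
\begin{align}
P_\theta(T)\equiv\sum_{|n|\ge\theta N}a(n,T)&\ge\frac cT N^{1-2\alpha}\int_{B_2}\bigl(1+|F(E+i/T)|^2\bigr)\,dE,\label{a1}\\
P_\theta(T)&\ge\frac cT N^{1-2\alpha}\bigl(|B_1|+\mu(B_1)\bigr),\label{a2}\\
\langle|X|^p_{\delta_1}\rangle(T)&\ge\frac cT N^{p+1-2\alpha}\bigl(|B_1|+\mu(B_1)\bigr).\label{a3}
\end{align}
In particular, \eqref{a1} holds with $\Im F$ in place of $F$.\\[1mm]
{\rm (b)} Let $A\subset[-K,K]$ have $\mu(A)>0$, and assume that every $E\in A$ satisfies
\begin{equation}\label{glob}
\|T(n,m;E)\|\le C(|n|^\alpha+|m|^\alpha)\quad\text{for all }(n,m)\ne(0,0).
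\end{equation}
Then $\beta^-_{\delta_1}(p)\ge(p-3\alpha)/(1+\alpha)$.\\[1mm]
{\rm (c)} If \eqref{glob} holds at one energy $E_0$, then for large $T$,
\begin{equation}\label{c1}
\langle|X|^p_{\delta_1}\rangle(T)\ge c\,T^{\frac{p-3\alpha}{1+\alpha}}\Bigl(T^{-1}+\mu\bigl([E_0-T^{-1},E_0+T^{-1}]\bigr)\Bigr).
\end{equation}
If in addition $H\psi=E_0\psi$ for some $\psi\in\ell^2$ with $\psi(1)\ne0$, then
\begin{equation}\label{c2}
\beta^-_{\delta_1}(p)\ge\frac{p+1-2\alpha}{1+\alpha}.
\end{equation}
\end{theorem}

\begin{lemma}\label{step}
Let $I\subset\Z$ be a finite interval with $\|T(m,n;E_0)\|\le M$ for $m,n\in I$. Suppose $\phi$ satisfies \eqref{eve}, with $z\in\C$ in place of $E$, at every site of $I$ except possibly the leftmost. Then
$$
\|\Phi(m)\|\le M\bigl(1+M|z-E_0|\bigr)^{|m-n|}\|\Phi(n)\|\quad\text{for }m,n\in I.
$$
\end{lemma}

\begin{proof}
Set
$$
r(n)=\max_{k\in I}\|T(k,n;E_0)\Phi(n)\|,\qquad\text{so that}\qquad\|\Phi(n)\|\le r(n)\le M\|\Phi(n)\|.
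$$
If $n-1,n\in I$, the equation at $n$ says that
$$
\Phi(n)=T(n,n-1;E_0)\Phi(n-1)+(z-E_0)\phi(n)(1,0)^T.
$$
Apply $T(k,n;E_0)$ and maximize over $k$. Since $\phi(n)$ is an entry of both $\Phi(n)$ and $\Phi(n-1)$, the triangle inequality gives
$$
|r(n)-r(n-1)|\le M|z-E_0|\,|\phi(n)|\le M|z-E_0|\min\{r(n),r(n-1)\}.
$$
So a step in either direction multiplies $r$ by at most $1+M|z-E_0|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\e=1/T$, $z=E+i\e$, and $\phi=(H-z)^{-1}\delta_1$. Then $\phi(1)=F(z)$. As $\phi=i\int_0^\infty e^{izt}e^{-itH}\delta_1\,dt$, Plancherel's theorem gives
\begin{equation}\label{pl}
a(n,T)=\frac{\e}{2\pi}\int_\R|\phi(n)|^2\,dE.
\end{equation}

Let $T$ be large and $E\in B_2$. Choose $E_0\in A(N)$ with $|z-E_0|\le3\e$. Let $j\in\{0,1\}$ maximize $\|\Phi(j)\|$; on $\N$ we have $\phi(0)=0$ and take $j=1$. Then $|\phi(0)|$, $|\phi(1)|$, $|\phi(2)|$ are all at most $\|\Phi(j)\|$. The equation $\phi(0)+\phi(2)+(V(1)-z)\phi(1)=1$ therefore yields
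$$
1+|F(z)|^2\le(\kappa^2+1)\|\Phi(j)\|^2,\qquad\kappa=|V(1)|+K+3.
$$
Apply Lemma~\ref{step} with $M=CN^\alpha$, taking $I=[1,N]\cap\Z$ if $j=1$ and $I=[-N,0]\cap\Z$ if $j=0$. Since $M|z-E_0|\le3C/N$, we get
$$
\|\Phi(j)\|\le Ce^{3C}N^\alpha\|\Phi(n)\|\quad\text{for }n\in I.
$$
Square this and sum over the $n\in I$ with $|n|\ge\theta N+1$. There are at least $(1-\theta)N/2$ of them, and each site is counted at most twice. Hence
$$
\sum_{|n|\ge\theta N}|\phi(n)|^2\ge\frac{(1-\theta)e^{-6C}}{4C^2(\kappa^2+1)}\,N^{1-2\alpha}\bigl(1+|F(z)|^2\bigr).
$$
By \eqref{pl}, integration over $B_2$ proves \eqref{a1}.

Let $J$ be the integral in \eqref{a1}. If $x\in B_1$, then $[x-\e,x+\e]\subset B_2$, so
$$
\int_{B_2}\Im F(z)\,dE\ge\int_{B_1}\int_{x-\e}^{x+\e}\frac{\e\,dE}{(x-E)^2+\e^2}\,d\mu(x)=\frac\pi2\,\mu(B_1).
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{J}
J\ge|B_2|+\frac{\mu(B_1)^2}{|B_2|}.
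\end{equation}
The right-hand side is at least $\max\{|B_1|,2\mu(B_1)\}$, which gives \eqref{a2}. Multiplication by $(\theta N)^p$ gives \eqref{a3}.

For (b) and (c), take $A(N)=A$ and $A(N)=\{E_0\}$, respectively. Then \eqref{cond} holds with the constant $2C$. Since $T^{-1}N^{p+1-2\alpha}=T^{(p-3\alpha)/(1+\alpha)}$, both (b) and \eqref{c1} are instances of \eqref{a3}. In the eigenvalue case, $|B_2|=4/T$ and $\mu(B_1)\ge|\psi(1)|^2/\|\psi\|^2>0$. So \eqref{J} bounds $J/T$ below by a positive constant, and \eqref{a1}, multiplied by $(\theta N)^p$, gives \eqref{c2}.
\end{proof}

\noindent\textit{Remarks.} (i) If the bound in \eqref{cond} extends to $|n|,|m|\le2N$, then \eqref{a1} and \eqref{a2} also hold with $\theta=1$. Indeed, double the interval $I$, replace $e^{3C}$ by $e^{6C}$, and sum over $N+1\le|n|\le2N$. This applies, with a larger $C$, whenever $A(N)$ is independent of $N$, and in particular in (b) and (c).

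(ii) The two side assertions in \cite[Theorem~1(c)]{dst} are immediate. An eigenfunction at $E_0$ satisfies $0<\|\Psi(1)\|\le2Cn^\alpha\|\Psi(n)\|$ for $n\ge1$, which forces $\alpha>1/2$. On $\N$ it has $\psi(1)\ne0$, because $\psi(0)=0$.

\section{A Counterexample at the Endpoint $\theta=1$}\label{three}

This section shows that the restriction $\theta<1$ in Theorem~\ref{main}(a) cannot be dropped. The reason is that \eqref{cond} says nothing about the energies in $A(N)$ beyond the site $N$, where they may meet a barrier.

\begin{theorem}\label{counter}
There are a potential $V:\N\to[-4,4]$ and sets $A(N)$ that satisfy the hypothesis of Theorem~\ref{main}{\rm (a)} with $\alpha=1/9$, and for which
$$
\liminf_{T\to\infty}\frac{P_1(T)}{T^{-1}N(T)^{1-2\alpha}|B_1(T)|}=0.
$$
Thus \eqref{a2} fails for $\theta=1$, and so does \eqref{a1}, even with $\Im F$ in place of $F$.
\end{theorem}

We keep the notation $\e,z,\phi$ from the previous proof. A \emph{$(b,L)$-block} with center $s$ is an interval of sites $[s-2L+1,s+2L]\subset[2,\infty)$ on which $V$ reads $0,b,0,b,\dots,0,b$.

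\begin{lemma}\label{block}
If $V$ has a $(b,L)$-block with center $s$, and $|z(z-b)-2|\ge2+\gamma$ with $\gamma>0$, then
$$
\e\sum_{n>s}|\phi(n)|^2\le\frac{2\|\phi\|^2}{(1+\sqrt\gamma)^L-1}.
$$
\end{lemma}

\begin{proof}
Write $D=z(z-b)-2=\lambda+\lambda^{-1}$ with $|\lambda|\ge1$. From $|\lambda|+|\lambda|^{-1}\ge2+\gamma$ we get $|\lambda|\ge1+\sqrt\gamma$. The numbers $x_k=\phi(s+2k)$ obey $x_{k+1}+x_{k-1}=Dx_k$ for $|k|<L$. Hence $x_L+x_{-L}=(\lambda^L+\lambda^{-L})x_0$, and $|\phi(s)|\le2\|\phi\|/(|\lambda|^L-1)$. Now multiply the equation for $\phi$ at $n$ by $\overline{\phi(n)}$, sum over $n>s$, and take imaginary parts:
$$
\e\sum_{n>s}|\phi(n)|^2=\Im\bigl(\phi(s)\overline{\phi(s+1)}\bigr)\le|\phi(s)|\,\|\phi\|.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
We choose large even integers $h_k\ge2h_{k-1}$ inductively. At stage $k$, write $h=h_k$, $N=h^9$, and $T=h^{10}$, so that $N=N(T)$. Fill $(N-8h,N]$ with the two blocks $(\pm\frac12,h)$. Fill $(N,N+\ell]$ with the ten blocks $(\pm4h^{-j},h^{j+1})$, $0\le j\le4$; here $\ell\le16h^5$. We take $h$ so large that this stage lies to the right of $N/2$ and all earlier stages lie to the left of it. Outside the blocks, $V=0$. Below, $\Lambda$ and the constants implicit in $\lesssim$ depend only on $h_1,\dots,h_{k-1}$.

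\smallskip
\noindent\textit{The hypothesis.} The potential vanishes at odd sites, and stage $k$ contributes $82h_k$ to $\sum|V(n)|$. As in \cite[Section~4]{dst}, the matrix $T(0;0)$ is a rotation and
$$
T(x;0)T(0;0)=-\begin{pmatrix}1&-x\\0&1\end{pmatrix}.
$$
So for any $N'$ and $1\le n,m\le N'$,
$$
\|T(n,m;0)\|\le1+\sum_{i\le N'}|V(i)|\le1+164(2N')^{1/9}.
$$
We may therefore put $A(N')=\{0\}$ whenever $N'$ is not one of the numbers $h_k^9$.

For $N=h^9$ we put $A(N)=[1,3/2]$. Real unimodular matrices from a bounded set, with traces in $[-1.9,1.9]$, have uniformly bounded powers. This applies to $T(0;E)$ for $|E|\le1.9$. For $E\in A(N)$ it also applies to the period matrices of the blocks $(\pm\frac12,h)$, whose traces are $E(E\mp\frac12)-2\in[-\frac32,1]$. Hence there is $\Lambda$ such that $\|T(n,m;E)\|\le\Lambda$ in each of the following cases:
$$
|E|\le1.9,\ \ 1\le n,m\le N/2;\qquad\qquad E\in A(N),\ \ 1\le n,m\le N.
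$$
We require $h\ge\Lambda$. Since $h=N^\alpha$, this establishes \eqref{cond}. Moreover,
\begin{equation}\label{low}
T^{-1}N^{1-2\alpha}|B_1|\ge\tfrac12h^{-3}.
\end{equation}

\smallskip
\noindent\textit{The outside probability.} We claim that $P_1(T)\lesssim h^{-4}$, whatever the later stages are. Let $|E|\le1.9$, let $n=1$ or $n\ge N$, and put $g=(H-z)^{-1}\delta_n$. Then $g(1)=\phi(n)$ by symmetry of the Green function. Apply Lemma~\ref{step} to $g$ on $[1,N/2]$, with $E_0=E$ and $M=\Lambda$. Since $\Lambda\e N\le1$, it gives $|g(1)|^2\lesssim|g(m)|^2+|g(m+1)|^2$ for $1\le m\le N/2$. Summing over $m$, we obtain
\begin{equation}\label{spread}
|\phi(n)|^2\lesssim N^{-1}\|(H-z)^{-1}\delta_n\|^2.
\end{equation}
The spectral theorem gives $\e\int_\R\|(H-z)^{-1}\delta_n\|^2dE=\pi$ for every $n$. We express $P_1(T)$ by \eqref{pl} and cover the pairs $(E,n)$ with $n\ge N$ by four regions.

(1) $|E|\le1.9$ and $n\le N+\ell$. By \eqref{spread}, the contribution is $\lesssim\ell/N\lesssim h^{-4}$.

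(2) $|E|\le2h^{-5}$. We have $\e\|\phi\|^2=\Im F(z)\le|F(z)|$. So \eqref{spread} with $n=1$ gives $|F(z)|^2\lesssim h|F(z)|$. Thus $\e\|\phi\|^2\lesssim h$, and the contribution is $\lesssim h^{-4}$.

(3) $|E|\ge1.9$. Use the block with $b=-\frac12\,{\rm sgn}\,E$, whose center is less than $N$. Since $\Re z(z-b)\ge4.5$, Lemma~\ref{block} applies with $\gamma=1/2$ and $L=h$.

(4) $2h^{-5}\le|E|\le1.9$ and $n>N+\ell$. Choose $0\le j\le4$ with $2h^{-j-1}\le|E|\le2h^{-j}$, and use the block with $b=4h^{-j}\,{\rm sgn}\,E$. Since $\Re z(z-b)\le-4h^{-2j-1}$, Lemma~\ref{block} applies with $\gamma=4h^{-2j-1}$ and $L=h^{j+1}$.

In (3) and (4) we have $\gamma\le1$ and $L\sqrt\gamma\ge\sqrt h$, so $(1+\sqrt\gamma)^L\ge2^{\sqrt h}$. These two regions therefore contribute
$$
\lesssim2^{-\sqrt h}\int_\R\|\phi\|^2dE=\pi2^{-\sqrt h}h^{10}\lesssim h^{-4}.
$$

Thus $P_1(T)\le C_kh_k^{-4}$, where $C_k$ depends only on $h_1,\dots,h_{k-1}$. Finally, we require $h_k\ge kC_k$. By \eqref{low}, the quotient in the theorem is then at most $2/k$ at $T=h_k^{10}$.
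\end{proof}

\begin{thebibliography}{99}

\bibitem{c} J.-M.\ Combes, Connections between quantum dynamics and spectral properties of time-evolution operators, in \textit{Differential Equations with Applications to Mathematical Physics}, Academic Press, Boston (1993), 59--68.

\bibitem{dls} D.\ Damanik, D.\ Lenz, and G.\ Stolz, Lower transport bounds for one-dimensional continuum Schr\"odinger operators, \textit{Math.\ Ann.} \textbf{336} (2006), 361--389.

\bibitem{dst} D.\ Damanik, A.\ S\"ut\H{o}, and S.\ Tcheremchantsev, Power-law bounds on transfer matrices and quantum dynamics in one dimension II, \textit{J.\ Funct.\ Anal.} \textbf{216} (2004), 362--387; arXiv:math-ph/0302029.

\bibitem{dt} D.\ Damanik and S.\ Tcheremchantsev, Power-law bounds on transfer matrices and quantum dynamics in one dimension, \textit{Commun.\ Math.\ Phys.} \textbf{236} (2003), 513--534.

\bibitem{dt2} D.\ Damanik and S.\ Tcheremchantsev, Scaling estimates for solutions and dynamical lower bounds on wavepacket spreading, \textit{J.\ Anal.\ Math.} \textbf{97} (2005), 103--131.

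\bibitem{ge} V.\ Gerbuz, Transport exponents of states with large support, arXiv:1610.05391.

\bibitem{gkt} F.\ Germinet, A.\ Kiselev, and S.\ Tcheremchantsev, Transfer matrices and transport for Schr\"odinger operators, \textit{Ann.\ Inst.\ Fourier} \textbf{54} (2004), 787--830.

\bibitem{g} I.\ Guarneri, Spectral properties of quantum diffusion on discrete lattices, \textit{Europhys.\ Lett.} \textbf{10} (1989), 95--100.

\bibitem{kkl} R.\ Killip, A.\ Kiselev, and Y.\ Last, Dynamical upper bounds on wavepacket spreading, \textit{Amer.\ J.\ Math.} \textbf{125} (2003), 1165--1198.

\bibitem{krs} A.\ Kiselev, C.\ Remling, and B.\ Simon, Effective perturbation methods for one-dimensional Schr\"odinger operators, \textit{J.\ Differential Equations} \textbf{151} (1999), 290--312.

\bibitem{l} Y.\ Last, Quantum dynamics and decompositions of singular continuous spectra, \textit{J.\ Funct.\ Anal.} \textbf{142} (1996), 406--445.

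\bibitem{lwz} L.\ Li, W.\ Wang, and S.\ Zhang, Upper and lower bounds for the quantum dynamics of one-dimensional divergence-type random Jacobi operators, arXiv:2601.08796.

\bibitem{oc} B.\ L.\ de Oliveira and S.\ L.\ de Carvalho, Lower bounds for the quantum dynamics of matrix-valued Jacobi operators, arXiv:2612.03727.

\bibitem{p} A.\ Pazy, \textit{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, New York (1983).

\bibitem{s} B.\ Simon, Bounded eigenfunctions and absolutely continuous spectra for one-dimensional Schr\"odinger operators, \textit{Proc.\ Amer.\ Math.\ Soc.} \textbf{124} (1996), 3361--3369.

\end{thebibliography}

\end{document}
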